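# A short proof that framed mapping stacks are shifted Poisson

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spaide proved that stacks of maps framed along a divisor inherit shifted symplectic and Poisson structures from their target. We obtain both statements from one construction and one application of Serre duality. The construction rests on an elementary divisibility property of Kähler forms. It uses no AKSZ theorem, no intersection theorem and no coisotropic structures.

## 1. The theorem

Let $k$ be a field of characteristic $0$. As in [PTVV], derived Artin stacks are locally of finite presentation. Let $X$ be a smooth proper scheme of dimension $d$, and let $D,E$ be effective divisors with $2D+E$ anticanonical. Put
$$D'=D+E,\qquad I=\mathcal O_X(-D),\qquad J=\mathcal O_X(-D')\subset I,$$
and fix an isomorphism $IJ\cong\omega_X$.

Fix a map $f:D\to Y$. For $D\subset T\subset X$, let $\operatorname{Map}(T,D,Y)$ be the fibre of $\operatorname{Map}(T,Y)\to\operatorname{Map}(D,Y)$ over $f$. The stack of framed maps is $M=\operatorname{Map}(X,D,Y)$.

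Following [Sp], an *$n$-shifted Poisson structure* on $Y$ is a Lagrangian morphism from $Y$ to an $(n+1)$-shifted symplectic formal derived stack that is an equivalence on reduced rings.

**Theorem 1** (Spaide [Sp, Theorem 3.3]). *Let $Y$ be a derived Artin stack.*

1. *If $Y$ is $n$-shifted symplectic and $\operatorname{Map}(D+E,Y)\to\operatorname{Map}(D,Y)$ is étale over $f$, then $M$ is $(n-d)$-shifted symplectic.*
2. *If $Y$ is $n$-shifted Poisson, then $M$ is $(n-d)$-shifted Poisson.*

Spaide also assumes that the mapping stacks involved are Artin. We will not need this.

### Previous work

Framed bundles on surfaces were treated by Bottacin [Bo]. The only proof of the general theorem that I know is Spaide's. It presents $M$ as an intersection inside $\operatorname{Map}(2D+E,Y)$ and uses:

- the AKSZ and Lagrangian intersection theorems of [PTVV];
- Calaque's theorems on boundary structures and Lagrangian targets [C1];
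- coisotropic versions of these results, developed for the purpose;
- a lemma that $\operatorname{Map}(2D+E,D,Y)\to\operatorname{Map}(2D+E,Y)$ is Lagrangian or coisotropic [Sp, Lemma 3.4], which needs three further isotropic structures and three nondegeneracy checks.

Recent applications quote the theorem [AKL] or use the same intersection argument in a special case [BT]. Tomić [T] proves that the above definition of Poisson structures agrees with that of [CPTVV], and deduces the unframed Poisson AKSZ theorem.

### What is new

The contribution of this paper is the proof. Its idea is as follows. A function pulled back by a framed family does not vary along $D$, so its differential in the moduli direction is divisible by $I$. An isotropic structure along $D'$ supplies a factor divisible by $J$. A form of order at least two has room for both factors. Its coefficients therefore lie in $IJ=\omega_X$ and can be integrated.

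To make this precise we pinch the family along $D$, in the sense of Ferrand [F]. The divisibility then holds strictly, for all components of a closed form at once. The isotropic structure on $M$ comes from functoriality.

Two ingredients have antecedents. Spaide multiplies orders of vanishing at the level of tangent complexes, and the stack $N$ below is, up to completion, the base that his intersection produces. Integration of $\omega_X$-valued forms appears in [GiR] and [CS].

## 2. Conventions

Cdgas are non-positively graded, and stacks are functors on all cdgas. Limits of spaces and complexes are homotopy limits. For a complex $K$, we write $|K|$ for the space associated with $\tau_{\le0}K$.

### Formal stacks

A *formal derived stack* is a nilcomplete stack $F$ with the following property.

> **(H)** $F$ preserves the homotopy fibre product $B_1\times_{B_0}B_2$ whenever $H^0B_1\to H^0B_0$ is surjective with nilpotent kernel.

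Artin stacks are examples [GaR, Ch. 1, §7]. Some authors require (H) only when both maps are nilpotent surjections. For a nilcomplete stack with a cotangent complex, the two conditions are equivalent [L, Proposition 17.3.6.1]. Symplectic stacks have perfect cotangent complexes by definition.

Formal stacks with perfect cotangent complex are closed under three standard operations:

- fibre products;
- $\operatorname{Map}(T,-)$ for a proper scheme $T$, the tangent complex at $g:T\to F$ being $R\Gamma(T,g^*\mathbb T_F)$;
- formal completion $\widehat G=G\times_{G_{dR}}F_{dR}$ along a map $F\to G$.

The completion has the same points as $F$ on reduced rings, and its cotangent complex is pulled back from $G$. All three operations also preserve being locally (almost) of finite presentation, so that condition may be added to the definition.

### Closed forms

For a cdga $B$, let $\Omega_B^\ell$ be its ordinary, underived Kähler forms over $k$. Put
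$$\Omega(B)=\prod_{\ell\ge2}\Omega^\ell_B[2-\ell],$$
with the total differential. Let $Q$ be a functorial cofibrant replacement. By definition [PTVV], a closed 2-form of degree $m$ on $F$ is a natural transformation $F(B)\to|\Omega(QB)[m]|$. "Natural" means homotopy coherently natural on the ordinary category of cdgas.

We may omit $Q$: such forms are equivalent to natural transformations
$$F(B)\longrightarrow|\Omega(B)[m]|.$$
This is the universal property of a left derived functor. In one direction, compose with $\Omega(QB)\to\Omega(B)$. In the other, evaluate on $QB$ and use $F(QB)\simeq F(B)$.

If $F$ has a cotangent complex, the complex of closed 2-forms has a complete filtration with graded pieces $R\Gamma(F,\wedge^\ell\mathbb L_F)[2-\ell]$, $\ell\ge2$. See [PTVV, Proposition 1.14] for Artin stacks and [CS, §2] in general.

### Forms on a morphism

A *form of degree $m$ on $p:Y\to Z$* will mean a closed 2-form of degree $m$ on $Z$ together with a nullhomotopy of its pullback to $Y$. The space of forms on an identity map is contractible.

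A *pair* $(B,\mathfrak b)$ is a cdga with a dg ideal. Put
$$p(B,\mathfrak b)=Z(B)\times_{Z(B/\mathfrak b)}Y(B/\mathfrak b),\qquad \Omega(B,\mathfrak b)=\ker\big(\Omega(B)\to\Omega(B/\mathfrak b)\big).$$
The last map is surjective, so its kernel is its homotopy fibre. A form $\sigma$ on $p$ therefore gives maps, natural in the pair,
$$\sigma:p(B,\mathfrak b)\longrightarrow|\Omega(B,\mathfrak b)[m]|.$$

Suppose $Y$ and $Z$ have perfect cotangent complexes, and let $\nu_p=\operatorname{cofib}(\mathbb T_Y\to p^*\mathbb T_Z)$. The underlying 2-form of $\sigma$ and its nullhomotopy give a degree $m$ section of
$$\operatorname{fib}\big(p^*\mathbb L_Z\otimes\mathbb L_Y\to\mathbb L_Y\otimes\mathbb L_Y\big)=\nu_p^\vee\otimes\mathbb L_Y.$$
This is a pairing $\Theta_\sigma:\nu_p\otimes\mathbb T_Y\to\mathcal O_Y[m]$. By definition, $\sigma$ is a *Lagrangian structure* if its form on $Z$ is symplectic and $\Theta_\sigma$ is perfect.

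## 3. The construction

Let $p:Y\to Z$ be a map of formal stacks with perfect cotangent complexes, and let $\sigma$ be a form of degree $m$ on $p$. Define
$$N=N_p=\operatorname{Map}(X,Z)\times_{\operatorname{Map}(D',Z)}\operatorname{Map}(D',D,Y).$$
It classifies maps $X\to Z$ that are lifted to $Y$ along $D'$ and framed along $D$. Note that $N_{\mathrm{id}_Y}=M$. The morphism of arrows $\mathrm{id}_Y\to p$ induces $q:M\to N$. We construct a form $\tilde\sigma$ of degree $m-d$ on $q$.

### Divisibility

Let $A$ be a cdga. For a complex $H$, write $H\hat\otimes\Omega(A)=\prod_{\ell\ge2}H\otimes\Omega_A^\ell[2-\ell]$. This is an exact functor of $H$. For an ordinary $k$-algebra $R$, setting $\mathrm dR=0$ defines a chain map
$$\rho:\Omega(R\otimes A)\to R\hat\otimes\Omega(A).$$
For an ideal $I\subset R$, the *pinched algebra* is
$$R+I\otimes A:=(R\otimes A)\times_{(R/I)\otimes A}R/I.$$

**Lemma 2.** *For any ideals $J\subset I\subset R$, the map $\rho$ induces chain maps*
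$$\Omega(R\otimes A,\,J\otimes A)\to J\hat\otimes\Omega(A),\qquad \Omega(R+I\otimes A,\,J\otimes A)\to IJ\hat\otimes\Omega(A).$$

*Proof.* In both cases the $\ell$-forms in the source are spanned by products $c_0\,\mathrm dc_1\cdots\mathrm dc_\ell$ with some $c_i\in J\otimes A$. After applying $\rho$, that factor has coefficients in $J$. Since $\ell\ge2$, there is another factor $\mathrm dc_j$ with $j\ge1$ and $j\ne i$. If $c_j\in R+I\otimes A$, then $\rho(\mathrm dc_j)\in I\otimes\Omega_A^1$. ∎

### Pinching a family

Property (H) lets us pinch along a nilpotent ideal, so we use an infinitesimal neighbourhood of $D$. By Artin–Rees, choose $r\ge1$ with $J\cap I^r\subset IJ$ on $X$.

Fix a finite affine cover of $X$, and call the intersections $\operatorname{Spec}R$ of its members *charts*. On a chart put $\bar R=R/(IJ+I^r)$, and let $\bar I,\bar J$ be the images of $I,J$. Then
$$\bar I^{\,r}=0,\qquad \bar I\bar J=0,\qquad \ker(J\twoheadrightarrow\bar J)=IJ+(J\cap I^r)=IJ.$$
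Consider the diagram of pairs
$$\mathcal P(A):\qquad(R\otimes A,\,J\otimes A)\longrightarrow(\bar R\otimes A,\,\bar J\otimes A)\longleftarrow(\bar R+\bar I\otimes A,\,\bar J\otimes A).$$
Below, $\lim$ is the finite limit over this diagram and over all charts.

Apply (H) to the pinched algebra and to its quotient by $\bar J\otimes A$, which is again a pinched algebra. This gives
$$p(\bar R+\bar I\otimes A,\,\bar J\otimes A)\simeq p(\bar R\otimes A,\,\bar J\otimes A)\times_{Y((R/I)\otimes A)}Y(R/I).\tag{1}$$
A point of $N(A)$ restricts to a point of $p(R\otimes A,J\otimes A)$. Its framing identifies the image in $Y((R/I)\otimes A)$ with the image of $f\in Y(R/I)$. So (1) gives a natural map $N(A)\to\lim p(\mathcal P(A))$.

### Integration

By Lemma 2, $\rho$ maps the diagram $\Omega(\mathcal P(A))$ strictly to
$$J\hat\otimes\Omega(A)\longrightarrow\bar J\hat\otimes\Omega(A)\longleftarrow0,$$
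whose homotopy limit is $IJ\hat\otimes\Omega(A)$. Let $\operatorname{tr}:R\Gamma(X,IJ)\to k[-d]$ be the Serre trace. The composite
$$N(A)\to\lim p(\mathcal P(A))\xrightarrow{\sigma}\lim|\Omega(\mathcal P(A))[m]|\xrightarrow{\rho}|R\Gamma(X,IJ)\hat\otimes\Omega(A)[m]|\xrightarrow{\operatorname{tr}}|\Omega(A)[m-d]|\tag{2}$$
is natural in $A$. It is therefore a closed 2-form $\tau_p(\sigma)$ of degree $m-d$ on $N$.

The construction sends $0$ to $0$ and is natural in $p$. Applied to the morphism $\mathrm{id}_Y\to p$, it gives
$$q^*\tau_p(\sigma)\simeq\tau_{\mathrm{id}_Y}(\sigma|_{\mathrm{id}_Y})\simeq0,\tag{3}$$
because the space of forms on $\mathrm{id}_Y$ is contractible. Let $\tilde\sigma$ be the form on $q$ given by (2) and (3).

## 4. The pairing

Let $g:X\to Y$ be a $k$-point of $M$. The map $q$ is a base change of $\operatorname{Map}(X,Y)\to\operatorname{Map}(X,Z)\times_{\operatorname{Map}(D',Z)}\operatorname{Map}(D',Y)$. Hence
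$$\begin{aligned}
\nu_{q,g}&=\operatorname{fib}\big(R\Gamma(X,g^*\nu_p)\to R\Gamma(D',g^*\nu_p)\big)=R\Gamma(X,g^*\nu_p\otimes J),\\
\mathbb T_{M,g}&=\operatorname{fib}\big(R\Gamma(X,g^*\mathbb T_Y)\to R\Gamma(D,g^*\mathbb T_Y)\big)=R\Gamma(X,g^*\mathbb T_Y\otimes I).
\end{aligned}\tag{4}$$

**Lemma 3.** *On cohomology, and up to Koszul signs, the pairing $\Theta_{\tilde\sigma}$ at $g$ is*
$$R\Gamma(X,g^*\nu_p\otimes J)\otimes R\Gamma(X,g^*\mathbb T_Y\otimes I)\xrightarrow{\Theta_\sigma}R\Gamma(X,IJ)[m]\xrightarrow{\operatorname{tr}}k[m-d].$$
*The same holds at points over any field extension of $k$.*

*Proof.* The construction commutes with extension of the ground field $k\subset\kappa$. Indeed, for a $\kappa$-cdga $A$, the diagram $\mathcal P(A)$ and its Kähler forms map to their counterparts over $\kappa$, compatibly with $\rho$ and $\operatorname{tr}$. So it suffices to treat $k$-points. We evaluate both pairings on first-order deformations.

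*Step 1: reading off $\Theta$ from a form.* Let $R$ be an ordinary algebra, and let $V,W$ be invertible $R$-modules placed in non-positive degrees. Let $CV\supset V$ be the cone of $\mathrm{id}_V$, and put $G=CV\oplus W$. Define the pair
$$\mathsf T_R(V,W)=(R\oplus G,\ V),\qquad G^2=0.$$
By the definition of the cotangent complex, a point of $p(\mathsf T_R(V,W))$ over $y\in Y(R)$ is a commutative square
$$\begin{array}{ccc}
y^*p^*\mathbb L_Z&\longrightarrow&G\simeq W\\
\downarrow&&\downarrow\\
y^*\mathbb L_Y&\longrightarrow&G/V=V[1]\oplus W.
\end{array}$$
Equivalently, it is a point $(u,v)\in|y^*\nu_p\otimes V|\times|y^*\mathbb T_Y\otimes W|$. Here $u$ is the map on vertical fibres and $v$ is the $W$-component of the bottom arrow.

The projection $R\oplus G\to G$ is a derivation. It sends 2-forms to skew tensors in $G\otimes_RG$, which we project to $G\otimes_RW$. Forms in $\Omega(\mathsf T_R(V,W))$ vanish in $(G/V)\otimes_RW$. We obtain a chain map
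$$s:\Omega(\mathsf T_R(V,W))\to V\otimes_RW,$$
which extracts the coefficient of $\mathrm dV\wedge\mathrm dW$.

Pulling back a 2-form and applying the derivation amounts to applying the tensor square of a horizontal arrow above. Passing to vertical fibres and using the definition of $\Theta_\sigma$, we get
$$s\big(\sigma(u,v)\big)\simeq\Theta_\sigma(u,v).\tag{5}$$
This holds for any form on any morphism, in particular for $\tilde\sigma$.

*Step 2: first-order families.* Take $V=k[a]$ and $W=k[b]$ with $a,b\ge0$. Put
$$(A,V)=\mathsf T_k(V,W),\qquad(B,\mathfrak b)=\mathsf T_R(J\otimes V,\ I\otimes W)\quad\text{on each chart.}$$
By Step 1 and (4), a point $(u,v)\in|\nu_{q,g}\otimes V|\times|\mathbb T_{M,g}\otimes W|$ can be read in two ways. It is a point $\xi\in q(A,V)$ over $g$. It is also a compatible family $\eta$ of points of $p(B,\mathfrak b)$ over $g$.

We have
$$B=R\oplus(J\otimes CV)\oplus(I\otimes W)\ \subset\ R+I\otimes A,\qquad\mathfrak b=J\otimes V.$$
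This gives maps $B\to R\otimes A$, $\ B/\mathfrak b\to(R/J)\otimes A$ and $B/\mathfrak b\to R\otimes(A/V)$. They carry $\eta$ to a point of $q(A,V)$, framed because $B\to(R/I)\otimes A$ factors through the augmentation $B\to R$.

That point is $\xi$. Indeed, on derivations these maps compose $u$ with $J\subset\mathcal O_X$ and $v$ with $I\subset\mathcal O_X$, with the evident nullhomotopies on $D'$ and $D$. These are the identifications (4).

*Step 3: evaluation.* The inclusion of Step 2 maps $(B,\mathfrak b)$ strictly to the whole diagram $\mathcal P(A)$. By (1), the first arrow of (2) sends the $N(A)$-component of $\xi$ to the image of $\eta$.

Likewise $(B/\mathfrak b,0)$ maps strictly to $\mathcal P(A/V)$. So over $A/V$, both the form (2) and its nullhomotopy (3) factor through $\Omega(B/\mathfrak b,0)=0$. By naturality of $\sigma$, it follows that
$$\tilde\sigma(\xi)\simeq\operatorname{tr}\rho\big(\sigma(\eta)\big),\qquad\text{where }\rho:\Omega(B,\mathfrak b)\to IJ\hat\otimes\Omega(A,V).$$

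The derivation of $B$ used in Step 1 is the restriction of the $R$-linear extension of the one for $A$. Hence $(1\otimes s)\circ\rho=s$ strictly, under $J\otimes_RI=IJ$. Applying (5) to $\tilde\sigma$ and to $\sigma$ gives a homotopy
$$\Theta_{\tilde\sigma}(u,v)\simeq\operatorname{tr}\Theta_\sigma(u,v)$$
of maps on the space of all $(u,v)$.

Finally, a class in $H^i(K)$ is represented by a based map $S^{a-i}\to|K[a]|$ for $a$ large. The value of a pairing on two classes is read off from the top cohomology of the product of the two spheres. So the two pairings agree on cohomology in all degrees. ∎

## 5. Proof of Theorem 1

In case (2), let $p:Y\to Z$ be the given Poisson structure. In case (1), let $Z=\operatorname{Spec}k$, and regard the symplectic form as a Lagrangian structure on $p:Y\to Z$. In both cases we have a form $\sigma$ of degree $n+1$ on $p$ with $\Theta_\sigma$ perfect. Section 3 gives a form $\tilde\sigma$ of degree $e=n+1-d$ on $q:M\to N$.

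We have $\nu_p\simeq\mathbb L_Y[n+1]$ and $J\cong I^{-1}\otimes\omega_X$. So the pairing in Lemma 3 is the Serre duality pairing for the perfect complex $g^*\mathbb T_Y\otimes I$. A map of perfect complexes is an equivalence if it is one at every field-valued point. Therefore **$\Theta_{\tilde\sigma}$ is perfect**.

**(1)** Here $N=\operatorname{Map}(D+E,D,Y)$, and the étaleness hypothesis gives $\mathbb L_N=0$. The complex of closed 2-forms on $N$ therefore vanishes. Thus $\tilde\sigma$ is a loop at $0$ in the space of closed 2-forms of degree $e$ on $M$, that is, a closed 2-form of degree $n-d$. Since $\nu_q=\mathbb T_M[1]$, perfectness of $\Theta_{\tilde\sigma}$ says that this form is symplectic.

**(2)** The form $\tilde\sigma$ gives a map of fibre sequences
$$\begin{array}{ccccc}
\mathbb T_M&\to&q^*\mathbb T_N&\to&\nu_q\\
\downarrow&&\downarrow&&\downarrow\\
\nu_q^\vee[e]&\to&q^*\mathbb L_N[e]&\to&\mathbb L_M[e].
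\end{array}$$
By skew-symmetry, the outer arrows are the two adjoints of $\Theta_{\tilde\sigma}$. So the middle arrow, which is contraction with $\tau_p(\sigma)$, is an equivalence. (This observation is [C2, Lemma 1.3].)

Let $\widehat N$ be the formal completion of $N$ along $q$. Its cotangent complex is pulled back from $N$, and all its field-valued points come from $M$. Hence $\tau_p(\sigma)$ restricts to an $(n+1-d)$-shifted symplectic form on $\widehat N$. The map $M\to\widehat N$ is Lagrangian and is an equivalence on reduced rings. This is an $(n-d)$-shifted Poisson structure on $M$. ∎

**Remark.** Lemma 3 also identifies the bivector. At a point $g$, the Poisson map $\mathbb L_M[n-d]\simeq\nu_q[-1]\to\mathbb T_M$ is, on cohomology and up to sign, the map
$$R\Gamma\big(X,g^*\mathbb L_Y[n](-D-E)\big)\longrightarrow R\Gamma\big(X,g^*\mathbb T_Y(-D)\big)$$
given by the Poisson map of $Y$ and multiplication by the equation of $E$.
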